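\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Ding}{Ding}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\divisor}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Ding stability via transfinite diameters]{Ding stability of
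K\"ahler--Einstein manifolds with big anticanonical class via transfinite
diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dervan and Reboulet that a projective
manifold with big anticanonical class is Ding semistable if it admits a
K\"ahler--Einstein metric, and uniformly Ding stable if this metric is unique.
We attach no ray of metrics to a test configuration. Instead we evaluate the
Ding functional on the extremal metrics of small polydiscs, whose energy is a
transfinite diameter and can be estimated by the Schwarz lemma. This replaces
all slope formulas. We also prove the coercivity that is needed, working only
with metrics with minimal singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a Fano manifold, the Yau--Tian--Donaldson correspondence identifies the
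existence of a K\"ahler--Einstein metric with an algebro-geometric stability
condition. Stability is necessary by work of Tian and Berman \cite{Tia,Ber} and
sufficient by work of Chen--Donaldson--Sun \cite{CDS}. When the automorphism
group is discrete there is also a variational approach, due to
Berman--Boucksom--Jonsson \cite{BBJ}, which is built on \emph{uniform Ding
stability}. Berman's proof of necessity has become the standard model: a test
configuration produces a ray of metrics, and the slope of the Ding functional
along the ray is shown to be an algebraic invariant.

Dervan and Reboulet \cite{DR} carried this model over to manifolds whose
anticanonical class is only \emph{big}. The purpose of this paper is to give a
short proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{DR}}]\label{main}
Suppose $X$ is a smooth projective variety and $-K_X$ is big.
\begin{enumerate}[(i)]
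\item The existence of a K\"ahler--Einstein metric on $X$ implies that $X$ is
Ding semistable.
\item If this metric is moreover unique, then $X$ is uniformly Ding stable.
\end{enumerate}
\end{theorem}

Stability is meant in the full sense of \cite{DR}, so it is tested on all big
test configurations of all birational models of $(X,-K_X)$. The analytic half
of the proof is the following form of \cite[Theorem 1.2]{DR}, which we prove in
Section \ref{sec:variational}. Here $E$ is the Monge--Amp\`ere energy.

\begin{theorem}\label{analytic}
Let $\phi$ be a metric on $-K_X$ whose curvature is K\"ahler--Einstein. There
are constants $\epsilon\in[0,1)$ and $C$ such that every psh metric $u$ on
$-K_X$ with minimal singularities satisfies
\begin{equation}\label{MT}
-\log\int_Xe^{-u}\ \geq\ (1-\epsilon)E(u)+\epsilon\sup_X(u-\phi)-C.
\end{equation}
If the K\"ahler--Einstein metric is unique, one can take $\epsilon>0$.
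\end{theorem}

Most of the work in \cite{DR} lies in passing from such an inequality to
stability, and this is where our proof differs most. A lower bound on the Ding
invariant is a lower bound on the log discrepancy of each divisor $F$ over the
central fibre of a test configuration, so we treat one divisor at a time. We
take a polydisc around a general point of $F$, intersect it with a nearby
fibre, and map the slice to $X$. This gives a compact set $K\subset X$, and we
apply \eqref{MT} to its extremal metric. The left hand side is controlled by the
volume of $K$, which is a Jacobian and sees the log discrepancy of $F$. On the
right hand side, the energy is the transfinite diameter of $K$. It is computed
from determinants of sections, and the Schwarz lemma bounds these in terms of
the weights of the test configuration. Letting the fibre tend to the central
one proves the theorem.

Extremal metrics also simplify the proof of Theorem \ref{analytic}. For these
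metrics the usual compactness argument takes place among potentials lying
between $\phi$ and $\phi+R$ for a fixed $R$, where dominated convergence
suffices. The outcome is a volume--capacity inequality, which integrates to
\eqref{MT}.

Besides the basic properties of the energy and of envelopes, we use three
general theorems of pluripotential theory, none of which involves degenerations
or stability: linearity of the energy along geodesic segments \cite{DDL},
Berndtsson's convexity theorem \cite{Bern,BP}, and the formula of
Berman--Boucksom for the transfinite diameter \cite{BB}. They are stated in
Section \ref{sec:prelim}. From \cite{DR} we take only the definitions.

\subsection*{Earlier and related work}
The proof in \cite{DR} develops Deligne functionals for singular metrics and
proves slope formulas for them and for the Ding functional. The latter uses
positivity of direct images across the central fibre and the valuative
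criterion for integrability. A second route begins with Darvas--Zhang
\cite[Proposition 5.9]{DZ}, who show that a unique K\"ahler--Einstein metric
forces the delta invariant to exceed one. Their theory of this invariant rests
on the Ross--Witt Nystr\"om correspondence in big classes, a slope formula and
the valuative criterion. The comparison with Ding stability is then made by Xu
\cite{Xu}, through finite generation of the anticanonical ring. We need none of
these tools, nor Demailly--Koll\'ar continuity, nor the metric geometry of
finite energy spaces. Trusiani \cite{Tru} treats the parallel problem with
prescribed singularities. More recently, Darvas--Zhang \cite{DZ2} identified the
analytic and valuative delta invariants of big classes, and
Li--Sun--Wang--Zhou \cite{LSWZ} proved a Bando--Mabuchi theorem in this setting.

Several ideas used below are due to others. Lemma \ref{minimum} is the argument
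of \cite[Theorem 6.6]{BBGZ}, and Lemma \ref{gap} is a bounded variant of the
compactness argument of \cite{DRu,BBJ}. Passing between volume--capacity and
Moser--Trudinger inequalities is a known technique; see \cite{BBern}. The
weights of Section \ref{sec:weights} come from Witt Nystr\"om's filtration
\cite{WN}, and testing adapted bases against one divisor is the method of the
valuative criterion \cite{Fuj,FO}. Boucksom--Jonsson \cite{BJ} interpret the
maximal and mean vanishing orders along a valuation as a non-Archimedean
capacity and energy. Proposition \ref{divisor} may be viewed as a comparison of
these with their complex counterparts.

\section{Extremal metrics and geodesics}\label{sec:prelim}

This section fixes notation and states the results from pluripotential theory
that we use. Throughout, $X$ is a smooth projective variety of dimension $n$,
the line bundle $L=-K_X$ is big, and $V=\vol(L)$. We put $R_k=H^0(X,kL)$ and
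$N_k=\dim R_k$.

\subsection{Preliminaries}
Metrics on $L$ are written additively. Thus a metric $u$ has curvature
$dd^cu\in c_1(L)$, gives $s\in R_k$ the squared length $|s|^2e^{-ku}$, and
defines a measure $e^{-u}$ on $X$. We fix a smooth metric $h$, and write $\cH$
for the set of psh metrics with minimal singularities. For $u,v\in\cH$ the
difference $u-v$ is bounded, and $\sup_X(u-v)$ is the least $c$ with
$u\leq v+c$.

For $u,v\in\cH$, the non-pluripolar products
$V^{-1}\langle(dd^cu)^j\wedge(dd^cv)^{n-j}\rangle$ are probability measures. We
set $\MA(u)=V^{-1}\langle(dd^cu)^n\rangle$. The \emph{Monge--Amp\`ere energy} is
determined up to a constant by
\begin{equation}\label{energy}
E(u)-E(v)=\frac{1}{(n+1)V}\sum_{j=0}^n\int_X(u-v)\,
\langle(dd^cu)^j\wedge(dd^cv)^{n-j}\rangle.
\end{equation}
It is nondecreasing, satisfies $E(u+c)=E(u)+c$, and is upper semicontinuous for
the $L^1$-topology \cite{BEGZ,BB}. It is also concave, so that
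\begin{equation}\label{concave}
E(u)-E(v)\leq\int_X(u-v)\MA(v).
\end{equation}
For $v\in\cH$ and a continuous function $f$, let $P(v+tf)\in\cH$ be the largest
psh metric below $v+tf$. By \cite[Lemma 4.2]{BBGZ},
\begin{equation}\label{derivative}
\frac{d}{dt}\Big|_{t=0}E(P(v+tf))=\int_Xf\MA(v).
\end{equation}

\subsection{Extremal metrics}
Let $K\subset X$ be compact and non-pluripolar, and let $g$ be a continuous
metric on $L$. The \emph{extremal metric} $P_Kg$ is the usc regularisation of
the supremum of all psh metrics which are at most $g$ on $K$. It lies in $\cH$,
it satisfies $P_Kg\leq g$ Lebesgue almost everywhere on $K$, and $\MA(P_Kg)$ is
carried by $K\cap\{P_Kg=g\}$; see \cite{BB}.

For a basis $s_1,\dots,s_{N_k}$ of $R_k$, set
$$d_k(K)=\sup_{x_1,\dots,x_{N_k}\in K}
|\det(s_i(x_l))|^2\,e^{-k\sum_l h(x_l)}.$$
The ratio $d_k(X)/d_k(K)$ is independent of the basis. Its growth rate, which
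measures the transfinite diameter of $K$, is given by the energy.

\begin{theorem}[Berman--Boucksom {\cite[Corollary A]{BB}}]\label{transfinite}
For every non-pluripolar compact set $K\subset X$,
$$E(P_Kh)-E(P_Xh)=\lim_{k\to\infty}\frac{1}{kN_k}\log\frac{d_k(X)}{d_k(K)}.$$
\end{theorem}

\subsection{Geodesics}
A \emph{subgeodesic} is a path of metrics $(u_t)_{0<t<1}$ such that
$u_{\operatorname{Re}\tau}(x)$ is psh in $(x,\tau)$. The \emph{geodesic} $(w_t)$
from $v\in\cH$ to $w\in\cH$ is the upper envelope of the subgeodesics whose
limits at $t=0$ and $t=1$ are at most $v$ and $w$ respectively. It is itself a
subgeodesic. Suppose $w\geq v$, and put $M=\sup_X(w-v)$. The paths $v$ and
$w-(1-t)M$ are candidates for the envelope, and $w_t$ is convex in $t$, so
$\max\{v,w-(1-t)M\}\leq w_t\leq(1-t)v+tw$. In particular $w_t$ converges
uniformly to its endpoints, and
\begin{equation}\label{speed}
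w_t\geq v,\qquad \sup_X(w_t-v)=tM.
\end{equation}

\begin{theorem}\label{geodesic}
Let $(w_t)$ be a geodesic in $\cH$.
\begin{enumerate}[(i)]
\item The function $t\mapsto E(w_t)$ is affine \cite[Theorem 3.12]{DDL}.
\item If the measures $e^{-w_t}$ are finite, then
$t\mapsto-\log\int_Xe^{-w_t}$ is convex.
\end{enumerate}
\end{theorem}

Part (ii) is Berndtsson's convexity theorem \cite{Bern}. For singular metrics it
is the positivity of the relative Bergman kernel \cite{BP,PT}, applied to
$K_X+L=\cO_X$ on the product of $X$ with an annulus.

\section{A variational estimate for K\"ahler--Einstein currents}
\label{sec:variational}

The goal of this section is to prove Theorem \ref{analytic}.

\subsection{The Ding functional}
Following \cite{DR}, a \emph{K\"ahler--Einstein metric} is the curvature current
of a finite energy psh metric $\phi$ on $L$ with
$\MA(\phi)=e^{-\phi}/\int_Xe^{-\phi}$. It is part of this setting that $\|L\|$
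is \emph{klt}, meaning that its asymptotic multiplier ideal is trivial; this is
the algebraic form of the integrability of $e^{-\phi}$. As usual, $\phi$ lies in
$\cH$ by \cite[Theorem B]{BEGZ}, since $e^{-\phi}$ has density in $L^p$ for some
$p>1$ by the openness theorem \cite{Bern2}.

We fix such a $\phi$. We normalise it so that $\mu=e^{-\phi}=\MA(\phi)$ is a
probability measure, and we normalise the energy by $E(\phi)=0$. For $u\in\cH$
we write
$$\Lambda(u)=-\log\int_Xe^{-u},\qquad D(u)=\Lambda(u)-E(u),\qquad
M(u)=\sup_X(u-\phi).$$
The \emph{Ding functional} $D$ is unchanged by adding constants, and
$D(\phi)=0$. By Theorem \ref{geodesic}, the geodesic $(w_t)$ from $\phi$ to any
$w\geq\phi$ in $\cH$ satisfies
\begin{equation}\label{convex}
E(w_t)=tE(w),\qquad D(w_t)\leq tD(w).
\end{equation}

\begin{lemma}\label{minimum}
We have $D\geq0$ on $\cH$. If $v\in\cH$ and $D(v)=0$, then $dd^cv$ is
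K\"ahler--Einstein.
\end{lemma}

\begin{proof}
Let $w\in\cH$, and add a constant so that $w\geq\phi$. Along the geodesic from
$\phi$ to $w$ we have $0\leq w_t-\phi\leq tM(w)$. Using $-\log x\geq1-x$ and
then \eqref{concave},
$$\Lambda(w_t)\geq\int_X(1-e^{\phi-w_t})\,d\mu
\geq\int_X(w_t-\phi)\,d\mu-O(t^2)\geq E(w_t)-O(t^2).$$
So $tD(w)\geq-O(t^2)$ by \eqref{convex}, and $D(w)\geq0$.

If $D(v)=0$ and $f$ is continuous, then
$$E(P(v+tf))\leq\Lambda(P(v+tf))\leq-\log\int_Xe^{-v-tf}$$
for all $t\in\R$, with equality at $t=0$. Differentiating there by
\eqref{derivative} gives $\MA(v)=e^{-v}/\int_Xe^{-v}$.
\end{proof}

This proves \eqref{MT} with $\epsilon=0$.

\subsection{Uniqueness implies coercivity}
We now assume that the K\"ahler--Einstein metric is unique.

\begin{lemma}\label{gap}
There are $\eta,R>0$ such that $D(w)\geq\eta\,(M(w)-R)$ for all $w\in\cH$ with
\begin{equation}\label{class}
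w\geq\phi\qquad\text{and}\qquad E(w)\leq\tfrac{n}{n+1}M(w).
\end{equation}
\end{lemma}

\begin{proof}
Choose $C_0>0$ with $|\phi-P_Xh|\leq C_0$. Then $M(v)$ differs by at most $C_0$
from $\sup_X(v-P_Xh)=\sup_X(v-h)$, which is $L^1$-continuous in $v$ by Hartogs'
lemma. Fix $R>2(n+1)C_0$.

We claim that $D$ has a positive lower bound on the metrics satisfying
\eqref{class} with $M=R$. If not, there are such metrics $v_j$ with
$D(v_j)\to0$. Since $\phi\leq v_j\leq\phi+R$, a subsequence converges in $L^1$
and almost everywhere to some $v\in\cH$. Dominated convergence gives
$\Lambda(v_j)\to\Lambda(v)$, and hence $E(v_j)\to\Lambda(v)$. As $E$ is upper
semicontinuous, $D(v)\leq0$. By Lemma \ref{minimum} and uniqueness, $v=\phi+c$
for a constant $c$, and $c=\Lambda(v)=\lim E(v_j)\leq\frac{n}{n+1}R$. But
$R=M(v_j)\leq c+2C_0+o(1)$, which contradicts the choice of $R$.

Write this lower bound as $\eta R$, and let $w$ satisfy \eqref{class}. If
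$M(w)\leq R$, we conclude by Lemma \ref{minimum}. Otherwise set $t=R/M(w)$. By
\eqref{speed} and \eqref{convex}, the point $w_t$ of the geodesic from $\phi$ to
$w$ satisfies \eqref{class} and has $M(w_t)=R$. Thus
$\eta R\leq D(w_t)\leq tD(w)$, that is, $D(w)\geq\eta M(w)$.
\end{proof}

The reason for considering \eqref{class} is that extremal metrics satisfy it.

\begin{proof}[Proof of Theorem \ref{analytic}]
It remains to find $\epsilon>0$ under the uniqueness assumption. Let $u\in\cH$.
Adding a constant to $u$ changes both sides of \eqref{MT} equally, so we may
assume $M(u)=0$. We first show that for all $s\in\R$,
\begin{equation}\label{tail}
\mu\{u\leq\phi-s\}\leq e^{\eta R-E(u)-(1+\eta)s}.
\end{equation}
By Lusin's theorem it suffices to bound $\mu(K)$ for compact sets
$K\subset\{u\leq\phi-s\}$ of positive measure on which $\phi$ agrees with a
continuous metric $g$. Put $w=P_Kg$. Both $\phi$ and $u+s$ are candidates for
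this envelope, so
$$w\geq\phi,\qquad E(w)\geq E(u)+s,\qquad M(w)\geq s.$$
The measure $\MA(w)$ is carried by $\{w=\phi\}$, so the term $j=n$ in the
formula \eqref{energy} for $E(w)-E(\phi)$ vanishes. Each of the other $n$ terms
contributes at most $M(w)/(n+1)$, so $w$ satisfies \eqref{class}. Since
$w=\phi$ almost everywhere on $K$, Lemma \ref{gap} gives
$$\mu(K)\leq\int_Xe^{-w}\leq e^{\eta R-E(w)-\eta M(w)},$$
and \eqref{tail} follows.

Now set $s_0=-E(u)/(1+\eta)$. Using \eqref{tail} for $s\geq s_0$, and
$\mu(X)=1$ for $s\leq s_0$, we find
$$\int_Xe^{-u}=\int_{\R}e^s\mu\{u\leq\phi-s\}\,ds
\leq\big(1+\eta^{-1}e^{\eta R}\big)e^{s_0}.$$
This is \eqref{MT} with $1-\epsilon=1/(1+\eta)$.
\end{proof}

\section{Uniform Ding stability}\label{sec:ding}

We recall the definitions of \cite[Section 4]{DR}, and then reduce stability to
an inequality for a single divisor. This section is purely algebraic, and
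assumes only that $\|L\|$ is klt.

\subsection{Test configurations and their invariants}
Let $p\colon Y\to X$ be a birational morphism from a normal projective variety,
and let $L_Y$ be a $\Q$-line bundle with $p_*L_Y=L$ and $\vol(L_Y)=V$. A
\emph{test configuration} is a normal projective variety $\X\to\pr^1$ with a
$\Q$-line bundle $\cL$ and a compatible $\C^*$-action, equivariantly identified
over $\pr^1\setminus\{0\}$ with the product family of $(Y,L_Y)$. The invariants
below are unchanged by pulling back to an equivariant resolution, so we take
$\X$ to be smooth and to dominate $Y\times\pr^1$. We omit pullbacks from the
notation, and write $z$ for the coordinate on $\pr^1$.

Write $L_Y=L+B$, where $B$ is a $p$-exceptional $\Q$-divisor on $Y$. The
identification makes $\cL-L_Y$ a $\Q$-divisor supported on the central fibre
$\X_0$. The test configuration is \emph{big} if $\cL$ is big and this divisor is
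effective, which we assume from now on. Set
$$G=B+(\cL-L_Y),\qquad \Delta=-K_{\X/X\times\pr^1}-G,$$
so that $\cL=L+G$ and $K_{\X/\pr^1}+\Delta=-\cL$.

For a prime divisor $F$ over $\X$, let $A(F)$ be its log discrepancy over
$X\times\pr^1$, and let $\ord_F\|\cL\|=\inf_kk^{-1}\ord_F|k\cL|$. We put
\begin{align*}
m(F)&=\ord_F\|\cL\|-\ord_FG,\\
a(F)&=A_{(\X,\Delta)}(F)-\ord_F\|\cL\|=A(F)-m(F).
\end{align*}
The \emph{log canonical threshold} $\lct((\X,\Delta,\|\cL\|);\X_0)$ is the
supremum of those $c$ for which the multiplier ideal of
$\Delta+c\X_0+\|\cL\|$ is trivial. Writing $Q_c$ for the positive part of
$\Delta+c\X_0$, triviality means that for some $\kappa>0$ and all $F$,
\begin{equation}\label{klt}
a(F)-c\ord_F\X_0\geq\kappa\,(\ord_F\|\cL\|+\ord_FQ_c).
\end{equation}

\begin{definition}
Let $S=\vol(\cL)/((n+1)V)$. The \emph{Ding invariant} and the \emph{minimum
norm} are
\begin{align*}
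\Ding(\X,\cL)&=\lct((\X,\Delta,\|\cL\|);\X_0)-1-S,\\
\|(\X,\cL)\|_m&=V^{-1}\langle\cL^n\cdot L\rangle-nS,
\end{align*}
where the brackets denote the positive intersection product \cite{BFJ}. We call
$X$ \emph{Ding semistable} if $\Ding\geq0$ on all big test configurations, and
\emph{uniformly Ding stable} if $\Ding\geq\delta\|\cdot\|_m$ on all of them, for
some fixed $\delta>0$.
\end{definition}

\begin{remark}
Our signs are those of the ample case \cite{BHJ,Fuj}. Thus $\Delta$ is the
divisor $-\cL-K_{\X/\pr^1}$ of \cite[Section 5.4]{DR}, represented using the
section $1$ of $L+K_X=\cO_X$. The minimum norm is the quantity $I-J$ of
\cite{DR}, with $\langle\cL^n\cdot L\rangle$ entering $I$ with a plus sign. The
minus sign printed in \cite[Section 4.1]{DR} would only weaken Theorem
\ref{main}.
\end{remark}

\subsection{Weights of sections}\label{sec:weights}
From now on $k$ is sufficiently divisible. We use the following theorem of
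Fulger--Koll\'ar--Lehmann \cite[Theorem A]{FKL}: on a normal projective variety,
if subtracting an effective divisor from a big divisor preserves the volume,
then it preserves the sections of all multiples. Write $B=B^+-B^-$ with $B^\pm$
effective and exceptional. Applying the theorem to $L+B^+$ and $B^-$ gives
$H^0(Y,kL_Y)=R_k$. Since $\cL-L_Y$ is effective, it follows that
\begin{equation}\label{effective}
\divisor(s)+kG\geq0\quad\text{on }\X,\qquad\text{for all nonzero }s\in R_k.
\end{equation}

Let $\gamma$ be the coefficient in $G$ of the strict transform of
$X\times\{0\}$. Pushing forward to $X\times\pr^1$ identifies $H^0(\X,k\cL)$ with
a subspace of $\bigoplus_{0\leq j\leq k\gamma}z^{-j}R_k$. This subspace is
$\C^*$-invariant, so it has the form $\bigoplus_{j\geq0}z^{-j}W_j$. Here
$W_0=R_k$ by \eqref{effective}, and $W_{j+1}\subset W_j$ because $z$ is regular
near $\X_0$. Choose a basis $s_1,\dots,s_{N_k}$ of $R_k$ adapted to this
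filtration, and let $j_i$ be the largest $j$ with $s_i\in W_j$. Then
$h^0(\X,k\cL)=\sum_i(j_i+1)$, so
\begin{equation}\label{ST}
S=\lim_{k\to\infty}\frac{1}{kN_k}\sum_ij_i.
\qquad\text{We also set}\qquad T=\sup_{k,i}\frac{j_i}{k}\leq\gamma.
\end{equation}
As $z^{-j_i}s_i$ is a section of $k\cL$, it vanishes along any $F$ to order at
least $k\ord_F\|\cL\|$. When $F$ lies over $\X_0$, this says that the section
$s_i$ of $kL$ satisfies
\begin{equation}\label{vanishing}
\ord_F(s_i)\geq k\,m(F)+j_i\ord_F\X_0.
\end{equation}

\begin{lemma}\label{lct}
Let $c_0>0$, and suppose $a(F)\geq c_0\ord_F\X_0$ for all $F$ lying over $\X_0$.
Then $\lct((\X,\Delta,\|\cL\|);\X_0)\geq c_0$.
\end{lemma}

\begin{proof}
Since $\|L\|$ is klt, there is an effective $\Gamma\sim_\Q L$ with $(X,\Gamma)$
klt \cite[Proposition 9.2.26]{Laz}. By \eqref{effective}, the divisor
$\Gamma'=\Gamma+G\sim_\Q\cL$ is effective, so
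$\ord_F\|\cL\|\leq\ord_F\Gamma'$ and $a(F)\geq A_{(\X,\Delta+\Gamma')}(F)$. The
pair $(\X,\Delta+\Gamma')$ is the crepant pullback of
$(X\times\pr^1,\Gamma\times\pr^1)$, and hence is sub-klt.

Let $0<c<c_0$. The pair remains sub-klt after adding $\kappa(\Gamma'+Q_c)$ for
small $\kappa>0$. Thus for every $F$,
$$a(F)-c\ord_F\X_0\geq(1-c/c_0)\,a(F)
\geq(1-c/c_0)\,\kappa\ord_F(\Gamma'+Q_c),$$
which implies \eqref{klt}.
\end{proof}

\begin{lemma}\label{norm}
We have $\|(\X,\cL)\|_m\leq n(T-S)$.
\end{lemma}

\begin{proof}
Positive products increase on adding effective divisors, so it suffices to show
that $\langle\cL^n\cdot(L+\beta\X_0)\rangle\leq(nT+\beta)V$ for all rational
$\beta>0$. By definition, the left hand side is the supremum of the numbers
$(H_0\cdots H_n)$, where the $H_i$ are nef $\Q$-divisors on a smooth model with
$H_0\leq L+\beta\X_0$ and $H_1,\dots,H_n\leq\cL$. As $L+\beta\X_0$ and $\cL$ are
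big, a small perturbation allows us to take the $H_i$ ample.

Choose $k$ with each $kH_i$ base point free. Let $Z$ be the free part of $|kL|$
on a resolution of its base ideal, so that $Z$ is nef and $(Z^n)\leq k^nV$. All
sections of $k\cL$ lie in $\bigoplus_{0\leq j\leq kT}z^{-j}R_k$, so on a common
model $kH_i\leq Z+kT\X_0$ for $i\geq1$. Likewise $kH_0\leq Z+k\beta\X_0$. All
these divisors are nef, and therefore
$$k^{n+1}(H_0\cdots H_n)\leq(Z+k\beta\X_0)\cdot(Z+kT\X_0)^n
=k(nT+\beta)(Z^n)\leq k^{n+1}(nT+\beta)V.\qedhere$$
\end{proof}

Since $kL_Y$ and $kL$ have the same sections, the proof applies equally if the
norm is written with $L_Y$ in place of $L$.

\section{Asymptotics of extremal metrics and the main theorem}

\subsection{The estimate along a divisor}
We now come to the step which replaces the slope formulas.

\begin{proposition}\label{divisor}
Suppose \eqref{MT} holds for some $\epsilon\in[0,1)$. Let $(\X,\cL)$ be a big
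test configuration, and let $F$ be a prime divisor over $\X$ with
$b=\ord_F\X_0>0$. Then
$$a(F)\geq b\,\big(1+(1-\epsilon)S+\epsilon T\big).$$
\end{proposition}

\begin{proof}
Write $A=A(F)$ and $m=m(F)$. Realise $F$ on a smooth model $\X'$ of $\X$, and
let $(f,z)\colon\X'\to X\times\pr^1$ be the induced birational morphism. Around
a general point of $F$ choose coordinates $(y_0,y)\in\C\times\C^n$, defined near
the closed unit polydisc, such that:
\begin{enumerate}[(a)]
\item $F=\{y_0=0\}$, and $z$ is a constant multiple of $y_0^b$;
\item $f$ takes values in a coordinate chart of $X$;
\item the Jacobian of $(f,z)$ is $y_0^{A-1}$ times a unit, and $(f,z)$ is
injective on $\{y_0\neq0\}$.
\end{enumerate}
We trivialise $L$ using the chart. For $t>0$ put $r=e^{-t/2}$, and define
$$K=\{f(r,y):|y_1|,\dots,|y_n|\leq1\},\qquad u=P_Kh.$$
The set $K$ is compact with nonempty interior. We estimate the three terms of
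\eqref{MT} for this $u$. Below, $C$ denotes constants independent of $t$ and
$k$.

\emph{The integral.} By (a) and (c), the map $f(r,\cdot)$ is injective, and
$\det(\partial f/\partial y)$ is $y_0^{A-b}$ times a unit. Since $u\leq h$
almost everywhere on $K$,
$$\int_Xe^{-u}\geq\int_Ke^{-h}\geq e^{-C}r^{2(A-b)},$$
that is,
\begin{equation}\label{est1}
\Lambda(u)\leq t(A-b)+C.
\end{equation}

\emph{The energy.} Take the basis $(s_i)$ of Section \ref{sec:weights}, and put
$e_i=\ord_F(s_i)$. The holomorphic function $s_i\circ f$ is divisible by
$y_0^{e_i}$. Hence, for any points $y^1,\dots,y^{N_k}$ of the closed unit
polydisc in $\C^n$, the function
$$y_0\longmapsto\det\big(s_i(f(y_0,y^l))\big)_{i,l}$$
vanishes to order at least $\sum_ie_i$ at the origin. The local weight of $h$ is
bounded on the image of the polydisc, so the Schwarz lemma gives
$$d_k(K)\leq e^{CkN_k}\,r^{2\sum_ie_i}\,d_k(X).$$
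By \eqref{vanishing} we have $\sum_ie_i\geq kN_km+b\sum_ij_i$. Theorem
\ref{transfinite} and \eqref{ST} now yield
\begin{equation}\label{est2}
E(u)\geq t(m+bS)-C.
\end{equation}

\emph{The supremum.} Scale $s_i$ so that the psh metric
$\psi=k^{-1}\log|s_i|^2$ has $\sup_X(\psi-h)=0$. The Schwarz lemma applied to
$s_i\circ f$ shows that $\psi+te_i/k-C\leq h$ on $K$, and hence
$\psi+te_i/k-C\leq u$ on $X$. Thus
$\sup_X(u-h)\geq t(m+bj_i/k)-C$ by \eqref{vanishing}. Taking the supremum over
$k$ and $i$, and using $\phi\leq h+C$, we obtain
\begin{equation}\label{est3}
M(u)\geq t(m+bT)-C.
\end{equation}

Insert \eqref{est1}, \eqref{est2} and \eqref{est3} into \eqref{MT}, divide by
$t$ and let $t\to\infty$. The result is
$$A-b\geq m+b\big((1-\epsilon)S+\epsilon T\big),$$
which is the claim, as $a(F)=A-m$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\epsilon$ be given by Theorem \ref{analytic}; it does not depend on any
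test configuration. For a big test configuration $(\X,\cL)$, Proposition
\ref{divisor} and Lemma \ref{lct} give
$$\lct((\X,\Delta,\|\cL\|);\X_0)\geq1+(1-\epsilon)S+\epsilon T.$$
Together with Lemma \ref{norm}, this shows that
$$\Ding(\X,\cL)\geq\epsilon(T-S)\geq\frac{\epsilon}{n}\|(\X,\cL)\|_m.$$
Since $T\geq S$ by \eqref{ST}, the first inequality proves (i). If the
K\"ahler--Einstein metric is unique we may take $\epsilon>0$, which proves (ii).
\end{proof}

\begin{thebibliography}{LSWZ26}

\bibitem[Ber16]{Ber} R.~Berman, \emph{K-polystability of $\Q$-Fano varieties
admitting K\"ahler--Einstein metrics}, Invent. Math. 203 (2016), 973--1025.

\bibitem[BB11]{BBern} R.~Berman and B.~Berndtsson, \emph{Moser--Trudinger type
inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese
fondamentale''}, arXiv:1109.1263.

\bibitem[BB10]{BB} R.~Berman and S.~Boucksom, \emph{Growth of balls of
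holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010),
337--394.

\bibitem[BBGZ13]{BBGZ} R.~Berman, S.~Boucksom, V.~Guedj and A.~Zeriahi, \emph{A
variational approach to complex Monge--Amp\`ere equations}, Publ. Math. Inst.
Hautes \'Etudes Sci. 117 (2013), 179--245.

\bibitem[BBJ21]{BBJ} R.~Berman, S.~Boucksom and M.~Jonsson, \emph{A variational
approach to the Yau--Tian--Donaldson conjecture}, J. Amer. Math. Soc. 34 (2021),
605--652.

\bibitem[Bern15a]{Bern} B.~Berndtsson, \emph{A Brunn--Minkowski type inequality
for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent.
Math. 200 (2015), 149--200.

\bibitem[Bern15b]{Bern2} B.~Berndtsson, \emph{The openness conjecture and
complex Brunn--Minkowski inequalities}, in Complex geometry and dynamics, Abel
Symp. 10, Springer, 2015, 29--44.

\bibitem[BP08]{BP} B.~Berndtsson and M.~P\u{a}un, \emph{Bergman kernels and the
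pseudoeffectivity of relative canonical bundles}, Duke Math. J. 145 (2008),
341--378.

\bibitem[BEGZ10]{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi,
\emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205
(2010), 199--262.

\bibitem[BFJ09]{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson,
\emph{Differentiability of volumes of divisors and a problem of Teissier},
J. Algebraic Geom. 18 (2009), 279--308.

\bibitem[BHJ17]{BHJ} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform
K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann.
Inst. Fourier 67 (2017), 743--841.

\bibitem[BJ18]{BJ} S.~Boucksom and M.~Jonsson, \emph{A non-Archimedean approach
to K-stability}, arXiv:1805.11160.

\bibitem[CDS15]{CDS} X.~Chen, S.~Donaldson and S.~Sun, \emph{K\"ahler--Einstein
metrics on Fano manifolds, I--III}, J. Amer. Math. Soc. 28 (2015), 183--278.

\bibitem[DDL18]{DDL} T.~Darvas, E.~Di~Nezza and C.~H.~Lu, \emph{On the
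singularity type of full mass currents in big cohomology classes}, Compos. Math.
154 (2018), 380--409.

\bibitem[DaR17]{DRu} T.~Darvas and Y.~Rubinstein, \emph{Tian's properness
conjectures and Finsler geometry of the space of K\"ahler metrics}, J. Amer.
Math. Soc. 30 (2017), 347--387.

\bibitem[DZ22]{DZ} T.~Darvas and K.~Zhang, \emph{Twisted K\"ahler--Einstein
metrics in big classes}, arXiv:2208.08324.

\bibitem[DZ26]{DZ2} T.~Darvas and K.~Zhang, \emph{Demailly--Koll\'ar continuity
on klt pairs, and applications to alpha and delta invariants}, arXiv:2608.23505.

\bibitem[DR22]{DR} R.~Dervan and R.~Reboulet, \emph{Ding stability and
K\"ahler--Einstein metrics on manifolds with big anticanonical class},
arXiv:2209.08952.

\bibitem[Fuj19]{Fuj} K.~Fujita, \emph{A valuative criterion for uniform
K-stability of $\Q$-Fano varieties}, J. Reine Angew. Math. 751 (2019), 309--338.

\bibitem[FO18]{FO} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano
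varieties and anticanonical divisors}, Tohoku Math. J. 70 (2018), 511--521.

\bibitem[FKL16]{FKL} M.~Fulger, J.~Koll\'ar and B.~Lehmann, \emph{Volume and
Hilbert function of $\R$-divisors}, Michigan Math. J. 65 (2016), 371--387.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II},
Springer, 2004.

\bibitem[LSWZ26]{LSWZ} Y.~Li, H.~Sun, Z.~Wang and X.~Zhou, \emph{A solution to
Berndtsson's problem and uniqueness of twisted KE currents}, arXiv:2609.18141.

\bibitem[PT18]{PT} M.~P\u{a}un and S.~Takayama, \emph{Positivity of twisted
relative pluricanonical bundles and their direct images}, J. Algebraic Geom. 27
(2018), 211--272.

\bibitem[Tia97]{Tia} G.~Tian, \emph{K\"ahler--Einstein metrics with positive
scalar curvature}, Invent. Math. 130 (1997), 1--37.

\bibitem[Tru23]{Tru} A.~Trusiani, \emph{A relative Yau--Tian--Donaldson
conjecture and stability thresholds}, arXiv:2302.07213.

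\bibitem[WN12]{WN} D.~Witt Nystr\"om, \emph{Test configurations and Okounkov
bodies}, Compos. Math. 148 (2012), 1736--1756.

\bibitem[Xu22]{Xu} C.~Xu, \emph{K-stability for varieties with a big
anticanonical class}, arXiv:2210.16631.

\end{thebibliography}

\end{document}
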